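\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Rigidity of Coherent State Reduction for\\
Time Reparameterization Invariant Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the coherent states of two identical oscillators are projected onto a
fixed total energy, they become coherent states of the reduced phase space, and
a gauge transformation changes only their phase. Ashworth, who found this,
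suggested that it might be true in general. In this paper, I find all systems
with one regular constraint and any finite number of degrees of freedom for
which it is true. They are oscillators with commensurate frequencies,
oscillators with an ideal clock, and constraints that involve a single mode.
The classification is exact at each value of $\hbar$, and it does not depend on
the operator ordering or on the projector used. Except for incommensurate
oscillators, all other systems show a gauge dependence that survives in the
classical limit. If the constraint surface is compact and the gauge flow is
unstable, a non-Gaussian fiducial vector does not remove it.
\end{abstract}

\section{Introduction}

Coherent states attach a quantum state to each point of a classical phase
space. For a constrained system, Klauder's projection operator \cite{Klauder}
turns them into physical states without any gauge fixing. The projected states
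are still labeled by points of the constraint surface, however. They can serve
as coherent states of the reduced phase space only if the points of one gauge
orbit all give the same state, while neighboring orbits give different states.

Ashworth \cite{Ashworth} showed that this happens for the time
reparameterization invariant single and double harmonic oscillator. For the
double oscillator, the projected states are spin coherent states, and the
position along the gauge orbit survives only as a phase. He left open whether
this is special to oscillators or is a general feature of the method.

Later work added examples. Date and Singh \cite{DS} treated further quadratic
constraints. Ashtekar, Bombelli and Corichi \cite{ABC} treated linear
constraints and those quadratic constraints whose flow keeps coherent states
coherent, and they too suspected a more general structure. Giesel and Vetter
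\cite{GV} extended their construction to fractional powers of the oscillator
Hamiltonian. In geometric quantization, Guillemin and Sternberg \cite{GS} start
from a gauge group that preserves the complex structure. All of these works
assume a special constraint at the outset. The nearest converse that I know is
the theorem of Glauber and of Mehta and Sudarshan \cite{Glauber} on the
Hamiltonians that keep every coherent state coherent. It does not answer our
question, which concerns only one energy surface, and only the small part of
each state that survives the projection.

In this paper, we will answer the question for an arbitrary smooth constraint
with a regular constraint surface and $M\ge2$ degrees of freedom. We will first
derive an exact inequality (Result \ref{r:rank}). If the projected states do
not depend on the gauge, they carry at most $M-1-\rank\cQ$ degrees of freedom,
where $\cQ$ is the holomorphic part of the curvature of the constraint surface.
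For a generic constraint this leaves only one state. We will then list all the
systems that keep the full $M-1$ degrees of freedom (Result \ref{r:main}). For
a compact constraint surface only commensurate oscillators remain, and the
projector is then strongly restricted as well (Result \ref{r:proj}). The
geometric step, that $\cQ=0$ characterizes Hermitian quadrics, is due to
Jensen, Detraz and Tr\'epreau, and Bolt \cite{JDTB}. I include a proof of the
global form that we need.

Finally, we will see that the obstruction is not a small quantum correction
(Results \ref{r:limit} and \ref{r:semi}). Here the closest work is that of Paul
and Uribe \cite{PU} and Zelditch and Zhou \cite{ZZ} on the diagonal of spectral
projectors, and above all that of Charles and Le Floch \cite{CL}. They computed
the kernel of a smoothed projector between two points of an orbit on a compact
K\"ahler manifold, and the determinant in our eqn.~\eqref{gauss} is already in
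their paper. What is added here is the treatment of Klauder's sharp projector
with a general fiducial vector, and the rigidity that follows.

\section{Canonical coherent states}

We identify the phase space with $\IC^M$ through $z=q+ip$. In terms of the
rescaled operators $\hat x=\hat Q/\sqrt\hbar$ and $\hat\xi=\hat P/\sqrt\hbar$
on $L^2(\IR^M)$, the Weyl operators are
$D(v)=\exp i(\Im v\cdot\hat x-\Re v\cdot\hat\xi)$. They obey
\begin{equation}
D(v)^\dagger D(v')=e^{\frac i2\Im(\bar v\cdot v')}D(v'-v).
\label{weyl}
\end{equation}
A fiducial vector $\eta$ gives the coherent states
$|z;\eta\rangle=D(z/\sqrt\hbar)\,\eta$. Until Section \ref{s:limit}, $\eta$
will be the oscillator ground state, so that
\begin{equation}
|z\rangle=e^{-|\alpha|^2/2}\sum_{n}\frac{\alpha^n}{\sqrt{n!}}\,|n\rangle,
\qquad \alpha=\frac{z}{\sqrt{2\hbar}},
\label{cs}
\end{equation}
where $n$ is a multi-index. Any other Gaussian fiducial vector can be brought
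to this one by an affine canonical transformation, so our results cover all of
them.

By a \emph{rigid motion} we will mean a translation of $\IC^M$ combined with a
unitary change of modes. Rigid motions are implemented by unitary operators
that permute the states \eqref{cs} up to phases.

Apart from its normalization, \eqref{cs} is an entire function of $z$. We will
use this together with the standard \emph{uniqueness principle}: an entire
function that vanishes on an open piece of a real hypersurface is identically
zero.

\section{Projected coherent states}

Let us start with the classical system. The total Hamiltonian is
$H_T=\lambda\phi(p,q)$, where $\lambda$ is the lapse and $\phi$ is smooth and
real. The constraint surface $\Sigma$ is a connected component of $\{\phi=0\}$,
and we assume that it is regular, $d\phi\ne0$ on $\Sigma$. We write
$\phi_j=\partial\phi/\partial z_j$ and
$\phi_{\bar j}=\partial\phi/\partial\bar z_j$. The gauge orbits solve
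\begin{equation}
\dot z=X(z)=-i\nabla\phi,\qquad X_j=-2i\phi_{\bar j}.
\end{equation}
The tangent space splits orthogonally as
\begin{equation}
T_z\Sigma=\IR X\oplus T^c_z,\qquad
T^c_z=\Big\{v\in\IC^M:\ \sum_j\phi_jv_j=0\Big\}.
\end{equation}
So $T_z^c$, the Hermitian complement of $\IC X$, represents the tangent space
of the reduced phase space. On it the real Hessian is
$\phi''(v,v)=2\cL(v)+2\Re\cQ(v,v)$, where
\begin{equation}
\cL(v)=\sum_{j,k}\phi_{j\bar k}v_j\bar v_k,\qquad
\cQ(v,v')=\sum_{j,k}\phi_{jk}v_jv'_k,\qquad v,v'\in T_z^c .
\end{equation}
The first of these is the Levi form. A rescaling of the lapse multiplies both
forms by a nonzero function, so their ranks depend only on $\Sigma$.

For the quantum constraint we will assume very little. Let $\IP$ be any linear
map from the span of the coherent states to a Hilbert space such that
\begin{equation}
\Psi(z)=e^{|\alpha|^2/2}\,\IP|z\rangle
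\end{equation}
is entire and not identically zero. Every nonzero bounded operator qualifies.
This includes the Dirac projector and Klauder's spectral projectors for any
ordering of $\phi$. Group averaging also qualifies whenever its kernel converges
locally uniformly. The property found in \cite{Ashworth} is
\begin{quote}
(G)\quad If $z$ and $z'$ lie on the same gauge orbit in $\Sigma$, then
$\IP|z\rangle$ and $\IP|z'\rangle$ are linearly dependent.
\end{quote}
In other words, the normalized physical states differ by a phase.

By itself (G) says little, since any projector of rank one satisfies it. We
must also count the degrees of freedom that the physical states retain. Let $V$
be the space of entire functions $f(z)=\langle\psi|\Psi(z)\rangle$, and fix a
nonzero $f_0\in V$. The ratios $u=f/f_0$ are coordinates of the ray through
$\Psi(z)$. Let $d$ be the largest number of ratios whose differentials are
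linearly independent at some point. By the uniqueness principle, they are then
independent on an open dense subset $\Sigma^\circ$ of
$\Sigma\setminus\{f_0=0\}$. Note that $d=0$ exactly when all the projected
states are multiples of one vector.

Now suppose that (G) holds. Every ratio is holomorphic and constant along the
gauge orbits, so on $\Sigma^\circ$
\begin{equation}
\sum_j\phi_{\bar j}\,\partial_ju=0 .
\label{first}
\end{equation}
If $v\in T_z^c$, both $v$ and $iv$ are tangent to $\Sigma$. We may therefore
apply $\sum_k\bar v_k\,\partial/\partial\bar z_k$ to \eqref{first}. This
operator annihilates the holomorphic factor $\partial_ju$, and we are left with
\begin{equation}
\sum_jb_j(v)\,\partial_ju=0,\qquad b_j(v)=\sum_k\phi_{\bar j\bar k}\bar v_k .
\label{second}
\end{equation}
For $v'\in T_z^c$ we have $\sum_j\bar v'_jb_j(v)=\overline{\cQ(v',v)}$. Hence
$X$ and the vectors $b(v)$ span a complex space of dimension $1+\rank\cQ$, and
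every $du$ vanishes on this space. This bounds $d$ at each point of
$\Sigma^\circ$. The rank of $\cQ$ cannot jump up in a limit, so the bound holds
on all of $\Sigma$.

\begin{result}\label{r:rank}
If {\rm (G)} holds, then at every point of $\Sigma$
\begin{equation}
d+\rank\cQ\le M-1 .
\end{equation}
In particular, if $\cQ$ is nondegenerate at even one point, all the projected
coherent states are multiples of a single vector.
\end{result}

We will call the projected states a \emph{reduced family} if (G) holds and
$d=M-1$. By \eqref{first}, this means that the map from labels to rays has an
injective differential on $T_z^c$ at a generic point. The states then
distinguish neighboring gauge orbits, as coherent states of the reduced phase
space must. For $M=2$, the condition on $d$ only asks for two independent
physical states. By Result \ref{r:rank}, a reduced family requires $\cQ=0$
everywhere.

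\section{The allowed constraint surfaces}\label{s:geom}

In this section, I will assume that $\cQ=0$ on $\Sigma$ and find the surface.
The local conclusion is the theorem of \cite{JDTB}. The proof below uses the
weights of Chern and Moser \cite{CM}, and it needs no convexity. Call a real
function a \emph{Hermitian polynomial} if it has the form
\begin{equation}
h(z)=\sum_{j,k=0}^MA_{jk}\bar z_jz_k,\qquad z_0=1,\quad A^\dagger=A .
\label{herm}
\end{equation}

A Hermitian form on $\IC^M$ is determined by its restriction to $T_z\Sigma$,
because every complex line meets $T_z\Sigma$. The real quadratic forms on
$T_z\Sigma$ that are Hermitian on $T_z^c$ make up a space of dimension
$(M-1)^2+(2M-2)+1=M^2$. So each of them is such a restriction. Since $\cQ=0$,
there is then a unique Hermitian polynomial $h_z$ with
\begin{equation}
h_z(z)=0,\qquad dh_z(z)=d\phi(z),\qquad h_z''=\phi''(z)\ \text{ on }T_z\Sigma .
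\label{osc}
\end{equation}
It depends smoothly on $z$. Its multiples are the only Hermitian polynomials
whose restriction to $\Sigma$ vanishes at $z$ together with its first and
second derivatives.

Let us show that the quadric $h_z=0$ agrees with $\Sigma$ to all orders at any
point where $\cL\ne0$. We write $\zeta=(z_1,\dots,z_{M-1})$ and $t=q_M$, and we
give $\zeta$ weight one and $t$ weight two. After a rigid motion the point is
the origin, and the two surfaces are graphs $p_M=g(\zeta,t)$ and
$p_M=g_0(\zeta,t)$. Up to terms of weight at least three, both $g$ and $g_0$
are equal to
\begin{equation}
a(\zeta)=\sum_ja_j|\zeta_j|^2,\qquad a_1\neq0 .
\end{equation}
In the coordinates $(\zeta,t)$, the tangent fields of type $(1,0)$ are
\begin{equation}
Z_j=\partial_j+c_j\partial_t,\qquad c_j=\frac{i\,\partial_jg}{1-i\,\partial_tg},
\end{equation}
since these annihilate $\bar\zeta$ and $\bar z_M=t-ig$. They give
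$Z_kz_M=2c_k$. Applying $Z_j$ to $\sum_m\phi_mZ_kz_m=0$, we find
$\cQ(Z_j,Z_k)=-2\phi_MZ_jc_k$. So $g$ satisfies $Z_jc_k=0$, and $g_0$ satisfies
the corresponding equation.

Suppose that the Taylor series of $g$ and $g_0$ differ. Let $F$ be the part of
$g-g_0$ of lowest weight $m$. It is a real polynomial, and by \eqref{osc} it has
no terms of ordinary degree below three. The two sets of coefficients $c_k$
differ by $iY_kF$ plus terms of weight at least $m$, where
\begin{equation}
Y_k=\partial_k+ia_k\bar\zeta_k\partial_t,\qquad [Y_j,Y_k]=0,\qquad
[Y_j,\bar Y_k]=-2ia_j\delta_{jk}\partial_t .
\end{equation}
The terms of weight $m-2$ in the difference of the two equations, and their
complex conjugates, then give
\begin{equation}
Y_jY_kF=0,\qquad \bar Y_j\bar Y_kF=0 .
\label{lin}
\end{equation}
Put $\tau=[Y_1,\bar Y_1]$, which is a nonzero multiple of $\partial_t$. From
$Y_1^2\bar Y_1^2=\bar Y_1^2Y_1^2+4\tau\bar Y_1Y_1+2\tau^2$ and \eqref{lin},
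\begin{equation}
0=Y_jY_1^2\bar Y_1^2F=(2+4\delta_{j1})\,\tau^2Y_jF .
\end{equation}
The real function $\partial_t^2F$ is thus annihilated by all the $Y_j$ and
$\bar Y_j$, and by their commutator. It is therefore constant, and the constant
is zero because $F$ has no $t^2$ term. So $F=tF_1(\zeta)+F_0(\zeta)$, and
\eqref{lin} becomes
\begin{equation}
\partial_j\partial_kF_1=0,\qquad
\partial_j\partial_kF_0
+i(\partial_ja\,\partial_kF_1+\partial_ka\,\partial_jF_1)=0 .
\end{equation}
Since $F_1$ is real and has no terms of degree below two, the first equation
makes it a Hermitian form. Multiply the second equation by $\zeta_j\zeta_k$,
sum, and keep the terms of bidegree $(2,2)$ in $(\zeta,\bar\zeta)$. This gives
$F_0^{(2,2)}+iaF_1=0$, whose imaginary part is $aF_1=0$. Hence $F_1=0$. Then
$F_0$ is real with $\partial_j\partial_kF_0=0$, so it has degree at most two and
must vanish. This contradiction shows that the two Taylor series agree.

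Now let $\Omega\subset\Sigma$ be the open set where $\cL\ne0$. For $z\in\Omega$,
the restriction of $h_z$ to $\Sigma$ vanishes at $z$ together with its first
three derivatives. So the derivative of $h_z$ along a curve in $\Omega$ is a
Hermitian polynomial whose restriction vanishes at $z$ with two derivatives. It
must be a multiple of $h_z$. The line $\IR h_z$ is thus constant on each
component of $\Omega$, and by continuity on its closure. The Levi form at $z$ is
the form that the matrix $A$ of $h_z$ induces on $(1,z)^\perp/\IC(1,z)$, with
the complement taken with respect to $A$. Its rank is $\rank A-2$. Hence the
closure of the component also lies in $\Omega$. Since $\Sigma$ is connected,
$\Omega$ is either all of $\Sigma$ or empty.

In the first case, $\Sigma$ is a component of the regular part of one quadric
$h=0$. We diagonalize the quadratic part of $h$ and complete the squares. If a
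linear term is left over, we rotate it into the direction of $p_M$ and use it to
absorb the constant. This gives the forms (I) and (II) below, which are smooth
and connected. A cone, $E=0$, is excluded because $\Sigma$ is closed and would
contain the singular vertex.

In the second case, $\phi''$ vanishes on $T^c$. Along a curve tangent to $T^c$,
the derivative $\phi''\dot z$ of $\nabla\phi$ then lies in $\IC\nabla\phi$, so
$T^c$ is constant along the curve. It follows that $T^c$ is integrable, and that
its leaves are open pieces of affine complex hyperplanes. The set of points
$z'\in\Sigma\cap(z+T_z^c)$ with $T^c_{z'}=T_z^c$ is both open and closed in
$z+T^c_z$, so each leaf is a whole hyperplane. Distinct leaves do not meet, so
they are parallel. This gives the form (III). Conversely, it is immediate that
all three forms have $\cQ=0$.

\begin{result}\label{r:geom}
The form $\cQ$ vanishes on $\Sigma$ if and only if a rigid motion brings
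$\Sigma$ to one of the forms
\begin{align*}
&{\rm (I)}&& \textstyle\sum_{j\le M}\omega_j|z_j|^2=E,\qquad E>0,\\
&{\rm (II)}&& \textstyle 2p_M+\sum_{j<M}\omega_j|z_j|^2=0,\\
&{\rm (III)}&& z_M\in\gamma,
\end{align*}
where the $\omega_j$ are real and $\gamma$ is a smooth plane curve.
\end{result}

\section{Systems of harmonic oscillators}

Next we must decide which of these surfaces really carry a reduced family. In
this section we use units with $2\hbar=1$, so that $\alpha=z$.

Let us begin with (I). Up to a choice of lapse, the gauge flow is
$z(s)_j=e^{-i\omega_js}z_j$. Property (G) gives
\begin{equation}
f(z(s))\,f_0(z)=f(z)\,f_0(z(s)),\qquad f\in V,
\label{cross}
\end{equation}
on $\Sigma$, and so on all of $\IC^M$ by the uniqueness principle. Let
$f^{(\epsilon)}$ be the part of the Taylor series of $f$ with
$\omega\cdot n=\epsilon$, and choose $\epsilon$ so that $f_0^{(\epsilon)}\ne0$.
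We multiply \eqref{cross} by $e^{i\epsilon s}$ and take the mean over $s$. The
series converge uniformly in $s$, so
\begin{equation}
f/f_0=f^{(\epsilon)}/f_0^{(\epsilon)} .
\end{equation}
Any two exponents on the right differ by an element of the resonance lattice
$\Lambda=\{n\in\IZ^M:\omega\cdot n=0\}$. Every ratio is therefore annihilated
by $\sum_j\nu_jz_j\partial_j$ for each real vector $\nu$ orthogonal to
$\Lambda$. This gives $d\le\rank\Lambda$. For a reduced family, $\omega$ must
then be a positive multiple of an integer vector $w$ whose entries have no
common factor.

For such frequencies, let $\IP_N$ be the Dirac projector onto
$\sum_jw_ja_j^\dagger a_j=N$. It gives the familiar states \cite{Ashworth,ABC}
\begin{equation}
\Psi(z)=\sum_{w\cdot n=N}\frac{z^n}{\sqrt{n!}}\,|n\rangle,\qquad
\Psi(e^{-iws}z)=e^{-iNs}\Psi(z).
\label{states}
\end{equation}
So (G) holds. Since $E>0$, some $w_j$ is positive, and there is a vector $x$ with
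positive entries and $w\cdot x=1$. The integer solutions of $w\cdot n=N$ form a
translate of $\Lambda$, so one of them lies within a fixed distance of $Nx$. For
large $N$, this solution and its translates by a basis of $\Lambda$ all have
positive entries. The corresponding ratios of monomials are independent, and
$d=M-1$. For $M=2$ and $w=(1,1)$, \eqref{states} is the spin coherent state of
\cite{Ashworth}.

The surface (II) describes oscillators together with an ideal clock $q_M$. The
gauge flow is $z_j\to e^{-i\omega_js}z_j$ for $j<M$, and $z_M\to z_M+s$. Group
averaging sets $2\hat P_M=-\omega\cdot n$ in the sector with occupation numbers
$n=(n_1,\dots,n_{M-1})$. The unnormalized clock state has the momentum
wavefunction $\exp(-\xi^2/2-i\sqrt2z_M\xi+z_M^2/2)$, which we evaluate at
$\xi=-\omega\cdot n/\sqrt2$. Up to a constant,
\begin{equation}
\Psi(z)=e^{z_M^2/2}\sum_ne^{-(\omega\cdot n)^2/4}\frac{\beta^n}{\sqrt{n!}}\,
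|n\rangle,\qquad \beta_j=e^{i\omega_jz_M}z_j .
\end{equation}
The $\beta_j$ are gauge invariant, and they are $M-1$ independent ratios. So
here we have a reduced family for any frequencies.

On the surface (III), the gauge orbits move only $z_M$. Projecting the last mode
onto any one vector leaves the coherent states of the other $M-1$ modes, and
these are a reduced family. Together with Results \ref{r:rank} and
\ref{r:geom}, this completes the classification.

\begin{result}\label{r:main}
A regular connected constraint surface in $\IC^M$, $M\ge2$, admits a reduced
family if and only if, after a rigid motion, it has the form {\rm (I)} with
commensurate frequencies, the form {\rm (II)}, or the form {\rm (III)}. The only
compact ones are the energy surfaces $\sum_jw_j|z_j|^2=E$ with positive integers
$w_j$.
\end{result}

In the compact case we can also identify the projector. Let $\IP$ be an
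orthogonal projector that gives a reduced family. Suppose that, as in
\eqref{states}, a gauge transformation changes $\IP|z\rangle$ by a phase even
before the state is normalized. For $f\in V$ and $z\in\Sigma$, consider the
entire function of one variable
\begin{equation}
\sigma\mapsto f(\sigma^{w_1}z_1,\dots,\sigma^{w_M}z_M)
=\sum_{N\ge0}\sigma^Nf^{(N)}(z).
\end{equation}
It has constant modulus on the unit circle, and by the reflection principle it
is a monomial. So $f^{(N)}f^{(N')}=0$ on $\Sigma$ for $N\ne N'$, and hence
everywhere. Each $f\in V$ thus has a single degree $N$. Because $V$ is a vector
space, this degree is the same for all $f$.

\begin{result}\label{r:proj}
Let $\Sigma$ be compact. If an orthogonal projector $\IP$ gives a reduced family
and $\|\IP|z\rangle\|$ is constant along the gauge orbits, then the range of
$\IP$ lies in a single energy level of the oscillators in Result \ref{r:main}.
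\end{result}

Note that we never assumed any relation between $\IP$ and a quantization of
$\phi$. The quantum constraint, and with it the quantization of the energy, has
come out of the gauge behavior of the coherent states.

\section{The classical limit}\label{s:limit}

One might hope that (G) is restored as $\hbar\to0$, perhaps with a better
fiducial vector. To test this, let $\eta$ be any Schwartz function, independent
of $\hbar$. Let $\hat\Phi$ be self-adjoint, and let it agree on Schwartz
functions with the Weyl operator of a real symbol
$\phi+\hbar\phi_1+\hbar^2\phi_2$, where only $\phi_2$ may depend on $\hbar$. We
assume that each derivative of these three functions is bounded by a constant
times one fixed power of $1+|z|$, uniformly in $\hbar$. We also assume that the
gauge flow $z\mapsto z_t$ is complete on $\Sigma$. (In this section a subscript
$t$ or $s$ denotes time.) We put
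\begin{equation}
U(t)=e^{-it\hat\Phi/\hbar},\qquad
\IP=\mathbf 1_{[-\kappa,\kappa]}(\hat\Phi/\hbar).
\label{window}
\end{equation}
This is Klauder's projector with a window of half-width $\kappa\hbar$.

Let $T$ be the least period of the orbit through $z\in\Sigma$, with $T=\infty$
if the orbit does not close. We will consider two situations.
\begin{enumerate}
\item[(a)] $\IP$ is given by \eqref{window} with a fixed $\kappa>\pi/T$. For an
open orbit this allows any $\kappa>0$.
\item[(b)] $T$ is finite, $U(T)=1$ along a sequence $\hbar\to0$, and $\IP$ is
the exact Dirac projector $T^{-1}\int_{-T/2}^{T/2}U(t)\,dt$.
\end{enumerate}
We measure the gauge dependence by the overlap
\begin{equation}
\cF_\hbar(z,s)=\frac{|\langle z_s;\eta|\,\IP\,U(s)|z;\eta\rangle|^2}
{\|\IP|z_s;\eta\rangle\|^2\ \|\IP|z;\eta\rangle\|^2}.
\end{equation}
In case (b) the factor $U(s)$ drops out, and (G) says that $\cF_\hbar=1$. In
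case (a) we have $\|(U(s)-1)\IP\|\le\kappa|s|$. I keep the factor so that the
finite width of the window is not counted as a gauge dependence.

We start from the usual propagation of a wave packet \cite{CR}. On Schwartz
vectors, Taylor's formula gives
\begin{equation}
D(z_t/\sqrt\hbar)^\dagger\,\hat\Phi\,D(z_t/\sqrt\hbar)
=\hbar^{1/2}\hat\ell_t+\hbar\hat K_t+\hbar^{3/2}\hat C_t+O(\hbar^2).
\end{equation}
Here $\ell_t=d\phi(z_t)$, $K_t(v)=\frac12\phi''(z_t)(v,v)+\phi_1(z_t)$, and
$C_t$ is a cubic polynomial. Let $i\dot\eta_t=\hat K_t\eta_t$ and
$i\dot\eta'_t=\hat K_t\eta'_t+\hat C_t\eta_t$, with $\eta_0=\eta$ and
$\eta'_0=0$. These are Schwartz functions, since the evolution generated by
$\hat K_t$ is metaplectic. The wave packet on the right of the next formula
solves the Schr\"odinger equation up to $O(\hbar^2)$. So by Duhamel's formula,
for bounded times,
\begin{equation}
U(t)|z;\eta\rangle=e^{iS_t/\hbar}\,|z_t;\eta_t+\sqrt\hbar\,\eta'_t\rangle
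+O(\hbar),\qquad
S_t=\frac12\int_0^t(p\cdot\dot q-q\cdot\dot p)\,dt .
\label{prop}
\end{equation}
Using \eqref{weyl}, we get
\begin{equation}
\langle z;\eta|U(t)|z;\eta\rangle=e^{i\theta_t/\hbar}
\Big\langle\eta\Big|D\Big(\frac{z_t-z}{\sqrt\hbar}\Big)\Big|
\eta_t+\sqrt\hbar\,\eta'_t\Big\rangle+O(\hbar),
\end{equation}
where $\theta_0=0$ and
$2\dot\theta_t=(p_t-p)\cdot\dot q_t-(q_t-q)\cdot\dot p_t=O(t^2)$.

For $|t|\le\Delta<T$ we have $|z_t-z|\ge c|t|$ with $c>0$. The matrix element on
the right is then bounded by a constant times $(1+t^2/\hbar)^{-1}$. Put
$t=\sqrt\hbar\,\tau$. The phase $\theta_t/\hbar$ tends to zero at fixed $\tau$,
and $D(\tau X)=e^{-i\tau\hat\ell_0}$. Dominated convergence gives, for any
continuous $\chi$,
\begin{equation}
\lim_{\hbar\to0}\frac1{2\pi\sqrt\hbar}\int_{-\Delta}^{\Delta}\chi(t)\,
\langle z;\eta|U(t)|z;\eta\rangle\,dt=\chi(0)B_z(\eta),\qquad
B_z(\eta)=\langle\eta|\delta(\hat\ell_0)|\eta\rangle .
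\label{local}
\end{equation}

To pass to the sharp window we use Selberg's functions \cite{Vaaler}. For each
$\Delta>0$ there are continuous integrable functions
$f_-\le\mathbf 1_{[-\kappa,\kappa]}\le f_+$, with Fourier transforms supported
in $[-\Delta,\Delta]$ and with $\int f_\pm=2\kappa\pm2\pi/\Delta$. We apply
\eqref{local} to their Fourier transforms and let $\Delta\to T$. In case (a),
this shows that every limit point $G(\eta)$ of
$\hbar^{-1/2}\|\IP|z;\eta\rangle\|^2$ satisfies
\begin{equation}
(2\kappa-2\pi/T)\,B_z(\eta)\le G(\eta)\le(2\kappa+2\pi/T)\,B_z(\eta).
\label{sandwich}
\end{equation}
In case (b), \eqref{local} gives $G=(2\pi/T)B_z$ directly.

From now on we assume that $B_z(\eta)>0$ on $\Sigma$, so that the projected
states have norms of order $\hbar^{1/4}$. This holds for every Gaussian. Let
$J_s$ be the Jacobian matrix of $z\mapsto z_s$. By \eqref{prop}, the vector
$U(-s)|z_s;\eta\rangle$ equals a phase times $|z;\eta^s\rangle$, up to an error
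$O(\hbar^{1/2})$ that we may now neglect. The Wigner function of $\eta^s$ is
$W_\eta\circ J_s$. Along any subsequence on which the Gram matrix converges, $G$
is a Hermitian form on the span of $\eta$ and $\eta^s$, and
\begin{equation}
1-\cF_\hbar\ \longrightarrow\ \min_{c\in\IC}\frac{G(\eta^s-c\eta)}{G(\eta^s)} .
\label{min}
\end{equation}
Let $1-\cF_0$ be the same expression with $B_z$ in place of $G$.

To evaluate $\cF_0$, choose linear canonical coordinates in which $\ell_0=x_M$.
Then $B_z(\eta)$ is the squared norm of the restriction of $\eta$ to $x_M=0$.
The Wigner function of this restriction is found by setting $x_M=0$ in $W_\eta$
and integrating over $\xi_M$. When normalized and written without coordinates,
it is
\begin{equation}
\overline W_z(v)=\frac1{B_z(\eta)}\int W_\eta\big(v+\tau X(z)\big)\,d\tau,
\qquad v\in T_z^c .
\end{equation}
The matrix $J_s$ takes $T_z\Sigma$ to $T_{z_s}\Sigma$ and $X(z)$ to $X(z_s)$. So
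it induces a symplectic map $R_s:T_z^c\to T^c_{z_s}$, which is the linearized
gauge flow transverse to the orbit. The normalized restriction of $\eta^s$ has
the Wigner function $\overline W_{z_s}\circ R_s$. Moyal's identity now gives
\begin{equation}
\cF_0(z,s)=(2\pi)^{M-1}\int_{T_z^c}\overline W_z(v)\,
\overline W_{z_s}(R_sv)\,dv .
\label{moyal}
\end{equation}
Inserting \eqref{sandwich} into \eqref{min}, we obtain the following.

\begin{result}\label{r:limit}
In case {\rm (b)}, and for an open orbit in case {\rm (a)}, $\cF_\hbar$ tends to
the overlap \eqref{moyal}. For a closed orbit in case {\rm (a)}, every limit
point of $1-\cF_\hbar$ lies between $\rho\,(1-\cF_0)$ and $\rho^{-1}(1-\cF_0)$,
where $\rho=(\kappa T-\pi)/(\kappa T+\pi)$. In all these cases,
$\cF_\hbar\to1$ if and only if $\cF_0=1$.
\end{result}

For the ground state, $\overline W_z=\pi^{1-M}e^{-|v|^2}$. If $e^{\pm r_k}$ are
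the singular values of $R_s$, then
\begin{equation}
\cF_0=\det\Big(\frac{1+R_s^{\mathsf T}R_s}2\Big)^{-1/2}
=\prod_{k=1}^{M-1}\frac1{\cosh r_k},
\label{gauss}
\end{equation}
in agreement with \cite{CL}. This equals one exactly when $R_s$ is an isometry.
The linearized equation of motion is $\dot v=-i\phi''v$, and it gives
\begin{equation}
\frac d{ds}|R_sv|^2=2\phi''(iR_sv,R_sv)=-4\Im\cQ(R_sv,R_sv).
\end{equation}
Replacing $v$ by $e^{i\pi/4}v$ at $s=0$ turns the imaginary part into the real
part. So all the $R_s$ are isometries if and only if $\cQ=0$ along the orbit,
and we are back at the surfaces of Section \ref{s:geom}.

For a general fiducial vector and a compact $\Sigma$, we have
$|\overline W_z(v)|\le C(1+|v|)^{-2M}$ uniformly in $z$. Write $v=(v_1,v')$,
where $v_1$ is the component along the direction that $R_s$ stretches most. The
integrand of \eqref{moyal} is at most
$C^2(1+|v'|)^{-2M}(1+\|R_s\||v_1|)^{-2M}$, whose integral is a constant divided
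by $\|R_s\|$.

\begin{result}\label{r:semi}
Let the fiducial vector be the ground state, and let {\rm (a)} or {\rm (b)} hold
on a dense set of points of $\Sigma$. Then $\cF_\hbar(z,s)\to1$ for all these
points and all $s$ if and only if $\Sigma$ has one of the forms {\rm (I)--(III)}
up to a rigid motion, now with arbitrary real frequencies.

If $\Sigma$ is compact, then for every Schwartz fiducial vector with
$B_z(\eta)>0$ on $\Sigma$ there is a constant $C$ such that
$\cF_0(z,s)\le C/\|R_s\|$ for all $z$ and $s$.
\end{result}

Thus on an open orbit with a positive Lyapunov exponent, the limiting overlap of
gauge equivalent states falls off exponentially with their separation in proper
time. This is true for all such fiducial vectors.

As an example, let us return to the double oscillator and write it as
\begin{equation}
\phi=\tfrac12(p_1^2+q_1^2)+\tfrac12(\mu^{-1}p_2^2+\mu q_2^2)-E,\qquad
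E=\hbar(N+1).
\end{equation}
This is the system of \cite{Ashworth}, except that the fiducial vector has the
wrong width for the second oscillator when $\mu\ne1$. On the orbit $q_2=p_2=0$
we find $\cQ(v,v)=\frac14(\mu-\mu^{-1})v_2^2$. For $\mu\neq1$, Result
\ref{r:rank} shows that (G) fails at every level $N\ge1$. We are in case (b), and
on this orbit $\operatorname{tr}R_s^{\mathsf T}R_s=2+(\mu-\mu^{-1})^2\sin^2s$.
So at fixed $E$, \eqref{gauss} gives
\begin{equation}
\lim_{N\to\infty}\cF_\hbar=
\Big[1+\tfrac14(\mu-\mu^{-1})^2\sin^2s\Big]^{-1/2}.
\label{example}
\end{equation}

We can check this in the number basis. The projected state is proportional to
$\sum_nc_ne^{ins}\sqrt{\pi_{N-n}/\pi_N}\,|N-n,n\rangle$. Here the $c_n$ are the
coefficients of a squeezed vacuum with $e^{2r}=\mu$, and the $\pi_k$ are Poisson
weights of mean $N+1$. The ratio of weights is at most one and tends to one. So
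the overlap tends to
$\big|\sum_n|c_n|^2e^{ins}\big|^2=|\cosh^2r-e^{2is}\sinh^2r|^{-1}$, which is
\eqref{example}.

\section{Discussion}

The appearance of the gauge freedom as a phase in front of a reduced coherent
state is a property of harmonic oscillators. Consider, for instance, a
constraint $\frac12|p|^2+\mathcal V(q)-E$ with a compact regular energy surface.
By Result \ref{r:main}, a reduced family built on any Gaussian fiducial vector
requires this surface to be an ellipsoid with closed orbits. The potential must
then be quadratic throughout the allowed region, with commensurate frequencies.
An arbitrarily small anharmonic term destroys the property, and no choice of
ordering or projector brings it back.

Eqn.~\eqref{moyal} shows what is lost. To leading order, two labels on one gauge
orbit give wave packets concentrated on the same classical history. Their shapes
transverse to that history differ by the map $R_s$. The choice of a label on the
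orbit therefore has a physical meaning: it selects the moment at which the wave
packet has the shape of the fiducial vector.

Two questions are left open. For $k$ independent first class constraints,
eqns.~\eqref{first} and \eqref{second} hold for each constraint. So $d=M-k$
again forces all the holomorphic Hessians to vanish on the complex tangent
space, but I have not classified the surfaces that result. Also, for a
non-Gaussian fiducial vector and a compact surface, Result \ref{r:semi} shows
only that the linearized gauge flow must be bounded. I do not know whether such
a vector can satisfy (G) in the classical limit on a compact surface that is not
an ellipsoid.

\end{document}
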